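\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iE}{\mathcal{E}}
\newcommand{\iS}{\mathcal{S}}
\newcommand{\iT}{\mathcal{T}}
\newcommand{\hs}{\mathfrak{hs}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cof}{{\rm cof}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\kc}{{\rm kc}}
\newcommand{\su}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\om}{\omega}

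\title{The exact number of translates of a compact nullset needed to cover a
locally compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering a question of Gruenhage, Elekes and Stepr\=ans showed that
$\cof(\iN)$ many translates of a suitable compact nullset cover the real line.
Elekes and T\'oth, and Ab\'ert, extended this to all nondiscrete locally
compact groups whose open subgroups have index at most $\cof(\iN)$. Elekes and
Stepr\=ans asked whether the least possible number of translates is the same
for all uncountable locally compact Polish groups. We prove in $ZFC$ that it
is, and we compute it.

More precisely, let $\hs$ be the least number of slaloms that can cover an
infinite product of finite sets if each slalom may use at most half of each
factor. We show that for every nondiscrete locally compact group $G$, abelian
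or not, the least number of translates of a compact nullset covering $G$ is the
maximum of $\hs$ and the least number of compact sets covering $G$.

The main step is a finite construction based on the lattice points of a simplex
of large dimension, together with a method of transferring it to an arbitrary
group.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 03E17, 28C10, 22D05;
Secondary 22B05, 28E15}}
\insert\footins{\footnotesize{Key words: compact nullset, translate, Haar
measure, locally compact group, slalom, transitive covering number}}

\section{Introduction}

Countably many translates of a compact set of Lebesgue measure zero never cover
the real line, and Gruenhage asked whether continuum many are always needed. He
showed that they are for the classical Cantor set, and Darji and Keleti
\cite{DK} showed the same for all compact sets of packing dimension less than
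$1$. On the other hand, Elekes and Stepr\=ans \cite{ES} covered $\RR$ by
$\cof(\iN)$ many translates of a compact nullset. Here $\cof(\iN)$ is the
cofinality of the ideal of Lebesgue nullsets, which is consistently less than
$2^\om$ \cite{BJ}. M\'ath\'e \cite{Ma} later did the same with a compact set of
Hausdorff dimension zero.

Elekes and T\'oth \cite{ET} took up the problem in locally compact groups. They
settled the abelian case and the case of Lie groups, and reduced the rest to
profinite groups, which were treated by Ab\'ert \cite{Ab}. The outcome is the
following.

\begin{theorem}[Elekes--T\'oth, Ab\'ert]\label{t:old}
If $G$ is a nondiscrete locally compact group with no open subgroup of index
greater than $\cof(\iN)$, then $\cof(\iN)$ many left translates of some compact
Haar nullset cover $G$.
\end{theorem}

This leaves open how many translates are really needed.

\begin{definition}
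For a nondiscrete locally compact group $G$ let $\cov^*(G)$ be the least
cardinality of a set $X\su G$ such that $XC=G$ for some compact Haar nullset
$C$. Let $\kc(G)$ be the least number of compact sets covering $G$.
\end{definition}

The next question is \cite[Question 3.4]{ES}. It is asked again, also for
abelian groups and for separable groups, at the end of \cite{ET}.

\begin{question}[Elekes--Stepr\=ans]\label{q:ES}
Is $\cov^*(G_1)=\cov^*(G_2)$ for all uncountable locally compact Polish groups
$G_1$ and $G_2$?
\end{question}

The goal of this paper is to compute $\cov^*(G)$ for every $G$. We write
$[b]=\{1,\dots,b\}$.

\begin{definition}
Let $f,g:\NN\to\NN\sm\{0\}$. A \emph{$g$-slalom} is a product
$\prod_{n}S_n$ with $|S_n|\le g(n)$ for every $n$. Following Goldstern and
Shelah \cite{GS}, let $\cc(f,g)$ be the least number of $g$-slaloms covering
$\prod_n[f(n)]$. Put
\[
\hs=\min\{\cc(f,g): g(n)\le f(n)/2 \textrm{ for every } n\}.
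\]
We call $\prod_n S_n\su\prod_n[f(n)]$ a \emph{half-slalom} if
$|S_n|\le f(n)/2$ for every $n$. So $\hs$ is the least number of half-slaloms
that can cover a product $\prod_n[f(n)]$ with $f\ge2$.
\end{definition}

Half-slaloms are null for the product measure, so $\hs$ is uncountable. If
$g\to\infty$ then $\cc(f,g)\le\cof(\iN)$ by \cite[Lemma 2.10]{ET}, so
$\hs\le\cof(\iN)$.

\begin{theorem}\label{main}
For every nondiscrete locally compact group $G$,
\[
\cov^*(G)=\max\{\hs,\kc(G)\}.
\]
The value does not change if $\sigma$-compact nullsets are allowed in place of
compact ones.
\end{theorem}

An uncountable separable locally compact group is nondiscrete and
$\sigma$-compact. Hence Question \ref{q:ES} has an affirmative answer in all of
its versions.

\begin{corollary}
$\cov^*(G)=\hs$ for every nondiscrete $\sigma$-compact locally compact group,
and in particular for every uncountable locally compact Polish group.
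\end{corollary}

Every locally compact group has an open $\sigma$-compact subgroup, and a
compact set meets only finitely many cosets of an open subgroup. So for
infinite $\kappa$ we have $\kc(G)\le\kappa$ iff all open subgroups have index
at most $\kappa$. This gives the optimal form of Theorem \ref{t:old}.

\begin{corollary}\label{c:char}
Let $\kappa$ be a cardinal. A locally compact group can be covered by $\kappa$
many left translates of a compact nullset iff it is nondiscrete,
$\kappa\ge\hs$, and it has no open subgroup of index greater than $\kappa$.
\end{corollary}

\begin{remark}
Some comments on related work are in order.

\smallskip\noindent
1. According to \cite[Remark 1.6]{ET}, where the observation is credited to the
referee, $\cof(\iN)$ can be lowered to
$\sup\{\cc(f,g): f,g\to\infty\}$. Recently Cie\'slak \cite{Ci} studied the
$F_\sigma$ version of $\cov^*$ for the Cantor group and estimated it in terms
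of a slalom cardinal connected with the Laver property. Theorem \ref{main}
shows that the exact value is a \emph{minimum} of the cardinals $\cc(f,g)$, and
that it is attained using the widest slaloms that are of a fixed proportion.

The minimum is consistently smaller than the supremum. Indeed, by
\cite[Theorem 3.1 and Example 3.3]{GS} it is consistent that
$\cc(f,g)<\cc(f',g')$ for some functions such that $g$, $g'$, $f'$ and $f/g$
tend to infinity. Dropping finitely many coordinates, we see that
$\hs\le\cc(f,g)$.

\smallskip\noindent
2. In \cite[Remark 3.6]{ET} it is asked whether a covering of a closed subgroup
by $\kappa$ many translates of a compact nullset yields such a covering of the
whole group. By Corollary \ref{c:char} it does, provided that the group has no
open subgroup of index greater than $\kappa$, which is clearly necessary.

\smallskip\noindent
3. The use of slaloms and of translations built scale by scale goes back to
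\cite{ES,ET,Ab}. For the Cantor group the lower bound in Theorem \ref{main}
follows directly from the description of closed nullsets by Bartoszy\'nski and
Shelah \cite{BS}, and we claim no novelty for that case. The main point is the
upper bound, which to our knowledge is new even for $\RR$ and for the Cantor
group. Its proof does not use Theorem \ref{t:old}.
\end{remark}

Section \ref{s:lower} contains the lower bound and Section \ref{s:upper} the
upper bound.

Throughout, $G$ is a nondiscrete locally compact Hausdorff group with identity
$e$ and left Haar measure $\mu$. Neighbourhoods are neighbourhoods of $e$. We
often use that if $B$ is compact and $\varepsilon>0$, then $\mu(VB)$ and
$\mu(BV)$ are less than $\mu(B)+\varepsilon$ for all sufficiently small open or
compact neighbourhoods $V$. This follows from outer regularity.

\section{The lower bound}\label{s:lower}

The aim of this section is the following.

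\begin{theorem}\label{t:lower}
If $C\su G$ is a $\sigma$-compact nullset and $XC=G$, then
$|X|\ge\max\{\hs,\kc(G)\}$.
\end{theorem}

We first find finite samples that are mostly missed by every translate of a
given compact nullset.

\begin{lemma}\label{l:sample}
Let $C$ be a compact nullset, $V$ a compact neighbourhood and $\varepsilon>0$.
There are $b\ge2$, not necessarily distinct points $a_1,\dots,a_b\in V$, and a
neighbourhood $W$ such that
\[
|\{i\in[b]: a_i\in xCW\}|\le\varepsilon b\quad\textrm{for every } x\in G.
\]
\end{lemma}

\begin{proof}
Choose an open neighbourhood $W$ with $\mu(CW^2)\le\varepsilon\mu(V)/2$.
Partition $V$ into nonempty Borel sets $P_1,\dots,P_m$ with
$P_l^{-1}P_l\su W$, and pick $p_l\in P_l$. If $p_l\in xCW$ then
$P_l\su p_lW\su xCW^2$. So for each $x$ the sets $P_l$ with $p_l\in xCW$ have
total measure at most $\varepsilon\mu(V)/2$.

Let $b\ge\max\{2,2m/\varepsilon\}$, and form a sequence $a_1,\dots,a_b$ from
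the points $p_l$, using $p_l$ at most $\lceil b\mu(P_l)/\mu(V)\rceil$ times. At
most $\varepsilon b/2+m\le\varepsilon b$ of its terms lie in $xCW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Write $C$ as an increasing union of compact sets $C_n$. Using Lemma
\ref{l:sample} we recursively choose compact symmetric neighbourhoods $V_n$,
integers $f(n)\ge2$ and points $a_{n,i}\in V_n$ $(i\in[f(n)])$ such that
$V_{n+1}^2\su V_n$ and
\begin{equation}\label{e:sample}
|\{i: a_{n,i}\in xC_nV_{n+1}^2\}|\le\frac{f(n)}{2f(0)\cdots f(n-1)}
\quad\textrm{for every } x\in G.
\end{equation}
For $s\in\prod_n[f(n)]$ put $p_n(s)=a_{0,s(0)}\cdots a_{n-1,s(n-1)}$, with
$p_0(s)=e$. The compact sets $p_n(s)V_n^2$ decrease, so they have a common
point $y(s)$. For $x\in X$ let
\[
S^x_n=\{i: a_{n,i}\in p_n(s)^{-1}xC_nV_{n+1}^2\textrm{ for some } s\}.
\]
As $p_n$ takes at most $f(0)\cdots f(n-1)$ values, (\ref{e:sample}) gives
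$|S^x_n|\le f(n)/2$.

Given $s$, choose $x\in X$ and $m$ with $y(s)\in xC_m$. For $n\ge m$ we have
$y(s)\in xC_n$ and $y(s)\in p_n(s)a_{n,s(n)}V_{n+1}^2$, hence $s(n)\in S^x_n$.
For a fixed $x$, the sequences $s$ with $s(n)\in S_n^x$ for all but finitely
many $n$ are covered by countably many half-slaloms, since $f\ge2$. Thus
$\hs\le|X|\cdot\om$. As $\hs$ is uncountable, $\hs\le|X|$. Finally, the compact
sets $xC_n$ cover $G$, so $\kc(G)\le|X|\cdot\om=|X|$.
\end{proof}

\section{The upper bound}\label{s:upper}

The aim of this section is the following.

\begin{theorem}\label{t:upper}
Every compact set $K\su G$ can be covered by at most $\hs$ many left translates
of a compact nullset.
\end{theorem}

\begin{remark}
The proofs in \cite{ES,ET} rest on the fact that a large subset of a finite
group contains a translate of every set with few elements. We have to deal with
sets of a fixed density in $[b]$, where $b$ is prescribed and may be huge. We
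therefore colour the group with $b$ colours so that the union of any $b/k$
colour classes can be translated into one small set, whose measure depends on
$k$ but \emph{not on $b$}. We achieve this up to two defects: a point may get
three colours, and a small set of points gets none (Proposition \ref{p:key}).
Two set-theoretic lemmas then remove these defects.
\end{remark}

We begin with the finite construction. It exploits the fact that subtraction
enlarges a discrete simplex much more than addition does, which is known from
the study of sumsets and difference sets \cite{HRY,GHR}. Let $\binom{[b]}{h}$
be the family of $h$-element subsets of $[b]$, and let $\chi_T\in\ZZ^b$ be the
characteristic vector of $T$.

\begin{lemma}\label{l:simplex}
Let $k\ge2$ and $h\ge1$ be integers and $b=kh$. There are finite sets
$Y,Q\su\ZZ^b$ and a map $c:Y\to[b]$ such that $|Y|\ge b$, $|Q|\le 6|Y|/k$, and
\[
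v+\chi_T\in Q\quad\textrm{whenever } v\in Y,\ T\in\tbinom{[b]}{h}
\textrm{ and } c(v)\in T.
\]
\end{lemma}

\begin{proof}
Let $\Delta_m$ be the set of vectors in $\ZZ^b$ with nonnegative coordinates
summing to $m$, so $|\Delta_m|=\binom{m+b-1}{b-1}$. Put $n=bh$ and
$Q=\Delta_{n-1+h}$. Let $Y$ consist of the vectors $v\in\ZZ^b$ with coordinate
sum $n-1$ in which one coordinate is $-1$ and all others are nonnegative. Let
$c(v)$ be the position of the $-1$. If $c(v)\in T$ and $|T|=h$, then clearly
$v+\chi_T\in Q$.

We have $|Y|=b\binom{n+b-2}{b-2}\ge b$ and
\[
|\Delta_{n-1}|=\frac{n}{b-1}\binom{n+b-2}{b-2}=\frac{h}{b-1}|Y|\le\frac2k|Y|.
\]
For $m\ge n$ we have $|\Delta_m|/|\Delta_{m-1}|=(m+b-1)/m\le1+1/h$. Therefore
$|Q|\le(1+1/h)^h|\Delta_{n-1}|\le6|Y|/k$.
\end{proof}

The group $G$ may be of exponent $2$, so we cannot hope to copy $\ZZ^b$ into
it, even approximately. Instead we find many independent switches in $G$. For
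this we need two classical results, which are the only structure theory we use.

\begin{fact}\label{f:structure}
(i) If $G$ is totally disconnected, then every neighbourhood contains a compact
open subgroup, and such a subgroup is profinite.

(ii) If $G$ is not totally disconnected, then there is a nontrivial continuous
homomorphism $\RR\to G$.
\end{fact}

Part (i) is van Dantzig's theorem \cite[\S 7]{HR}. Part (ii) is a standard
consequence of the Gleason--Yamabe theorem: the identity component is a
projective limit of Lie groups, and its one-parameter subgroups generate a
dense subgroup of it. See \cite[Chapter IV]{MZ} and \cite[Chapter 4]{HM}.

The following is well known.

\begin{lemma}\label{l:finite}
Let $N,m\ge2$. Every sufficiently large finite group contains a cyclic subgroup
of order at least $m$, or a copy of $(\ZZ/q\ZZ)^N$ for some prime $q$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ contains neither. Then every abelian subgroup of prime
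power order is a product of fewer than $N$ cyclic groups of order less than
$m$, so it has at most $M=m^N$ elements. A maximal abelian normal subgroup $B$
of a Sylow subgroup $P$ is its own centraliser in $P$. So $P/B$ embeds in the
automorphism group of $B$, and $|P|\le M\cdot M!$. Only primes less than $m$
divide $|\Gamma|$, hence $|\Gamma|\le(M\cdot M!)^m$.
\end{proof}

\begin{lemma}\label{l:switch}
Let $K\su G$ be compact, $V$ a neighbourhood, $N\ge2$ and $\varepsilon>0$.
There are $t_1,\dots,t_N\in V$, a Borel map $\varphi:G\to\{0,1,2\}^N$ and a
Borel set $E\su K$ with $\mu(E)\le\varepsilon$ such that for all $y\in K\sm E$
and $j\in[N]$ the vectors $\varphi(y)$ and $\varphi(t_jy)$ differ in the $j$th
coordinate and in no other.
\end{lemma}

\begin{proof}
Fix an integer $R\ge2$ with $2N\mu(K)/R\le\varepsilon$.

\smallskip
\emph{Case 1: $G$ is totally disconnected.} Let $U\su V$ be a compact open
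subgroup. It is infinite, as $G$ is nondiscrete, so it has arbitrarily large
finite quotients $U/H$ with $H$ open and normal in $U$. By Lemma
\ref{l:finite} one of them has a subgroup $\Lambda$ isomorphic to
$(\ZZ/q\ZZ)^N$ for a prime $q$, or to $\ZZ/m\ZZ$ with $m\ge R^{N+1}$. We write
$\Lambda$ additively.

We claim that there are $\tau_1,\dots,\tau_N\in\Lambda$ and
$\varphi_0:\Lambda\to\{0,1,2\}^N$ with the following property. For all
$\lambda\in\Lambda$ outside an exceptional set of density at most $(N+1)/R$,
and for all $j$, the vectors $\varphi_0(\lambda)$ and
$\varphi_0(\lambda+\tau_j)$ differ exactly in the $j$th coordinate.

For $(\ZZ/q\ZZ)^N$ let the $\tau_j$ be the unit vectors, and apply in each
coordinate a colouring of $\ZZ/q\ZZ$ by $0,1,2$ in which consecutive elements
get different colours. There are no exceptions. For
$\ZZ/m\ZZ=\{0,\dots,m-1\}$ let $\tau_j=R^{j-1}$, and let the $j$th coordinate
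of $\varphi_0(\lambda)$ be the parity of the digit of $R^{j-1}$ in the base $R$
expansion of $\lambda$. Call $\lambda$ exceptional if
$\lambda\ge R^N\lfloor m/R^N\rfloor$ or if one of these $N$ digits is $R-1$.
This proves the claim.

Let $\tilde\Lambda\su U$ be the preimage of $\Lambda$, and pick
$t_j\in\tilde\Lambda$ with $t_jH=\tau_j$. Choose representatives $g_i$ of the
right cosets of the open subgroup $\tilde\Lambda$ in $G$, and put
$\psi(ug_i)=uH$ for $u\in\tilde\Lambda$. Then $\psi:G\to\Lambda$ is locally
constant and $\psi(t_jy)=\psi(y)+\tau_j$. By averaging, there is
$\lambda_0\in\Lambda$ such that
\[
E=\{y\in K:\psi(y)+\lambda_0\textrm{ is exceptional}\}
\]
has measure at most $(N+1)\mu(K)/R\le\varepsilon$. Put
$\varphi(y)=\varphi_0(\psi(y)+\lambda_0)$.

\smallskip
\emph{Case 2: $G$ is not totally disconnected.} Let $\gamma:\RR\to G$ be a
nontrivial continuous homomorphism. Its kernel is trivial or infinite cyclic.
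So we can find small reals $r_1,\dots,r_N$ that are linearly independent over
$\QQ$ modulo the rational span of the kernel. Then the elements
$t_j=\gamma(r_j)$ lie in $V$ and form a basis of a free abelian group. Let
\[
F=\{t_1^{m_1}\cdots t_N^{m_N}:0\le m_j<R\},\quad
K'=\{e,t_1,\dots,t_N\}K,
\]
and $D=F^{-1}\{e,t_1,\dots,t_N\}$. Partition the compact set $DK=F^{-1}K'$ into
finitely many Borel pieces $P$ so small that $PP^{-1}\cap DD^{-1}\su\{e\}$.
Then for any $y$, no piece contains two distinct points of $Dy$.

We use the random minimum trick of \cite{Br}. Order the pieces uniformly at
random. For $y\in K'$ let $\psi(y)$ be the element $w\in F$ for which $w^{-1}y$
lies in the earliest piece. This is a Borel function of $y$. Fix $y\in K$ and
$j$. The sets $F^{-1}y$ and $F^{-1}t_jy$ have $(R+1)R^{N-1}$ points in their
union, all in distinct pieces, and $(R-1)R^{N-1}$ points in their intersection.
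So with probability $1-2/(R+1)$ the earliest point of the union lies in both
sets. In that case $\psi(y)^{-1}y=\psi(t_jy)^{-1}t_jy$, that is,
$\psi(t_jy)=t_j\psi(y)$. Hence for some ordering the set
\[
E=\{y\in K:\psi(t_jy)\ne t_j\psi(y)\textrm{ for some } j\}
\]
has measure at most $2N\mu(K)/(R+1)\le\varepsilon$. For $y\in K'$ let
$\varphi(y)$ be the exponent vector of $\psi(y)$ reduced modulo $2$, and let
$\varphi$ be zero elsewhere.
\end{proof}

The next result is the heart of the proof. Note that $k$ is chosen before $b$.
The covering by random translates used in it is a familiar device, see
e.g.~\cite{Ro}.

\begin{proposition}\label{p:key}
Let $K\su G$ be compact and $\alpha>0$. Then every sufficiently large integer
$k$ has the following property. For every $h\ge1$, with $b=kh$, and for every
neighbourhood $V$, there are
\begin{itemize}
\item a compact set $A\su G$ with $\mu(A)\le\alpha$,
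\item elements $t_T\in V$ for $T\in\binom{[b]}{h}$,
\item sets $L(y)\su[b]$ with $|L(y)|\le3$ for $y\in K\sm A$,
\end{itemize}
such that $t_Ty\in A$ whenever $y\in K\sm A$ and $L(y)\su T$.
\end{proposition}

\begin{proof}
Fix a compact neighbourhood $V_0$ and put $M=\mu(V_0K)$. Choose $s\ge2$ with
$3M\exp(-s)\le\alpha/8$. We show that every $k\ge s$ with $18Ms/k\le\alpha/8$
works. Let $h$ and $V$ be given. We may assume that $V\su V_0$.

\smallskip
\emph{Step 1: passing to $\ZZ^b$.} Apply Lemma \ref{l:switch} with
$N=\binom bh$ and $\varepsilon=\alpha/4$, indexing the $N$ elements and the $N$
coordinates by the sets $T\in\binom{[b]}{h}$. We obtain $t_T\in V$, a map
$\varphi=(\varphi_T)_T$ and a set $E$. For $i\in\{0,1,2\}$ define a Borel map
$\pi_i:G\to\ZZ^b$ of finite range by
\[
\pi_i(y)=\sum_{T:\ \varphi_T(y)=i}\chi_T .
\]
Let $y\in K\sm E$ and $T\in\binom{[b]}{h}$. Then
\begin{equation}\label{e:shift}
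\pi_i(t_Ty)=\pi_i(y)+\chi_T\quad\textrm{for } i=\varphi_T(t_Ty),
\end{equation}
because passing from $y$ to $t_Ty$ changes coordinate $T$ of $\varphi$ from
another value to $i$, and changes nothing else.

\smallskip
\emph{Step 2: random translates.} Take $Y,Q,c$ from Lemma \ref{l:simplex}, and
note that $|Y|\ge b\ge s$. Let $Z\su\ZZ^b$ be a random set containing each
point independently with probability $s/|Y|$. For a fixed $p\in\ZZ^b$, the
probability of $p\notin Y+Z$ is $(1-s/|Y|)^{|Y|}\le\exp(-s)$, and the
probability of $p\in Q+Z$ is at most $s|Q|/|Y|\le6s/k$. Put
\begin{align*}
B_1&=\{y\in K:\pi_i(y)\notin Y+Z\textrm{ for some } i\},\\
B_2&=\{x\in V_0K:\pi_i(x)\in Q+Z\textrm{ for some } i\}.
\end{align*}
These Borel sets depend only on the trace of $Z$ on a finite set. The
expectation of $\mu(B_1)+\mu(B_2)$ is at most
$3M\exp(-s)+18Ms/k\le\alpha/4$. Fix $Z$ with $\mu(B_1)+\mu(B_2)\le\alpha/4$.

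For each $p\in Y+Z$ fix a representation $p=v+z$ with $v\in Y$ and $z\in Z$,
and put $\bar c(p)=c(v)$. Then $p+\chi_T\in Q+Z$ whenever $\bar c(p)\in T$. For
$y\in K_0=K\sm(E\cup B_1)$ let
\[
L_0(y)=\{\bar c(\pi_0(y)),\ \bar c(\pi_1(y)),\ \bar c(\pi_2(y))\}.
\]
By (\ref{e:shift}),
\begin{equation}\label{e:into}
y\in K_0\textrm{ and } L_0(y)\su T\quad\textrm{imply}\quad t_Ty\in B_2 .
\end{equation}

\smallskip
\emph{Step 3: passing to compact sets.} The map $L_0$ is Borel. For each
$L\su[b]$ with $|L|\le3$ choose a compact set
$K_L\su\{y\in K_0:L_0(y)=L\}$, in such a way that
$\mu(K_0\sm\bigcup_LK_L)\le\alpha/4$. Let $B$ be the union of the sets $t_TK_L$
over all pairs $L\su T$. Then $B$ is compact, and $B\su B_2$ by
(\ref{e:into}). Choose a compact neighbourhood $O$ with
$\mu(BO)\le\mu(B)+\alpha/4$, and put
\[
A=BO\cup\Big(K\sm\bigcup_LK_L\cdot{\rm int}\,O\Big).
\]
This set is compact, and
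\[
\mu(A)\le\mu(B_2)+\alpha/4+\mu(E)+\mu(B_1)+\alpha/4\le\alpha .
\]
If $y\in K\sm A$, then $y\in K_LO$ for some $L$, which we take to be $L(y)$. If
$L(y)\su T$ then $t_Ty\in t_TK_LO\su BO\su A$.
\end{proof}

We turn to the set-theoretic part. Fix a function $f\ge2$ and a family $\iS$ of
$\hs$ many half-slaloms covering $\prod_m[f(m)]$. The first lemma combines
standard manipulations with slaloms (compare \cite[\S1]{GS}). What matters is
that $b_n$ is known before $k_{n+1}$ has to be chosen.

\begin{lemma}\label{l:lists}
To every nonempty finite sequence $(k_0,\dots,k_n)$ of positive integers one
can assign a positive multiple $b(k_0,\dots,k_n)$ of $k_n$ so that the
following holds. Let $(k_n)_{n\in\NN}$ be a sequence of positive integers and
$b_n=b(k_0,\dots,k_n)$. Then there is a family $\iT$ of at most $\hs$ sequences
$(T_n)$, with $T_n\su[b_n]$ and $|T_n|=b_n/k_n$, such that for any sets
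$L_n\su[b_n]$ with $|L_n|\le k_n$ some $(T_n)\in\iT$ satisfies $L_n\su T_n$ for
all $n$.
\end{lemma}

\begin{proof}
Cut $\NN$ into consecutive intervals $I_{n,j}$ $(n\in\NN,\ j\in[k_n])$, in
lexicographic order, with $|I_{n,j}|=k_n^2$. Let
$X_{n,j}=\prod_{m\in I_{n,j}}[f(m)]$ and $b_n=k_n\prod_j|X_{n,j}|$. Then $b_n$
depends only on $k_0,\dots,k_n$. Fix maps $\rho_{n,j}:[b_n]\to X_{n,j}$ with
all fibres of equal size. For $S=\prod_mS_m\in\iS$ the set
\[
\bigcup_{j\in[k_n]}\rho_{n,j}^{-1}\Big(\prod_{m\in I_{n,j}}S_m\Big)
\]
has at most $k_n2^{-k_n^2}b_n\le b_n/k_n$ elements. Enlarge it to a set $T^S_n$
of exactly $b_n/k_n$ elements, and let $\iT=\{(T_n^S)_n:S\in\iS\}$.

Given the $L_n$, choose $i_{n,j}\in[b_n]$ with
$L_n\su\{i_{n,j}:j\in[k_n]\}$. Let $s\in\prod_m[f(m)]$ be the sequence whose
restriction to $I_{n,j}$ is $\rho_{n,j}(i_{n,j})$. If $s\in S\in\iS$, then
$L_n\su T^S_n$ for all $n$.
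\end{proof}

The second lemma takes care of the points that received no colour. Such a point
already lies in the small set $A$, so it should not be moved. We cannot predict
all the scales at which this happens, but a correct guess once in each block of
scales is enough.

\begin{lemma}\label{l:bits}
There are a partition of $\NN$ into nonempty finite intervals $J_m$
$(m\in\NN)$ and a set $\Sigma\su\{0,1\}^\NN$ with $|\Sigma|\le\hs$ such that
for every $\tau\in\{0,1\}^\NN$ some $\sigma\in\Sigma$ agrees with $\tau$ at
some point of each $J_m$.
\end{lemma}

\begin{proof}
Let $|J_m|=f(m)$, and choose distinct $\sigma_{m,i}\in\{0,1\}^{J_m}$ for
$i\in[f(m)]$. For $S=\prod_mS_m\in\iS$ pick $i_m\in[f(m)]\sm S_m$, and let
$\sigma^S$ equal $\sigma_{m,i_m}$ on $J_m$. Put $\Sigma=\{\sigma^S:S\in\iS\}$.

Given $\tau$ and $m$, there is at most one $i$ such that $\sigma_{m,i}$
disagrees with $\tau$ at every point of $J_m$. Let $s(m)$ be this $i$, or $1$
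if there is none. If $s\in S\in\iS$, then $i_m\ne s(m)$ for all $m$, so
$\sigma^S$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Fix a compact symmetric neighbourhood $V_0$, and put $K^*=V_0^2K$ and
$U_0=\{e\}$. We recursively construct compact symmetric neighbourhoods $V_n$
and finite sets $U_n\ni e$ with $V_n^2U_n\su V_0^2$. In particular
$U_nK\su K^*$.

Suppose that $V_n$, $U_n$ and $k_0,\dots,k_{n-1}$ are given. Choose
$k_n\ge3|U_n|$ large enough for Proposition \ref{p:key} with $K^*$ and
$\alpha=2^{-n-1}|U_n|^{-2}$. Let $b_n=b(k_0,\dots,k_n)$ be as in Lemma
\ref{l:lists}. Applying the proposition with $h=b_n/k_n$ and $V=V_n$, we get a
compact set $A_n$, elements $t_{n,T}\in V_n$, and sets $L_n(y)\su[b_n]$ for
$y\in K^*\sm A_n$. The compact set
\[
D_n=U_nU_n^{-1}A_n
\]
contains $A_n$ and has measure at most $2^{-n-1}$. Choose $V_{n+1}$ with
\[
V_{n+1}^2\su V_n\quad\textrm{and}\quad\mu(V_{n+1}^2D_n)\le2^{-n},
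\]
and put $U_{n+1}=U_n\cup\bigcup_Tt_{n,T}U_n$. Then
$V_{n+1}^2U_{n+1}\su V_n^2U_n$, so the recursion can continue.

Let $\iT$ be the family given by Lemma \ref{l:lists} for the sequence $(k_n)$,
and let $J_m$ and $\Sigma$ be as in Lemma \ref{l:bits}. Define
\[
C=\bigcap_{m\in\NN}\ \bigcup_{n\in J_m}V_{n+1}^2D_n .
\]
This set is compact. It is null, since $\mu(C)\le\sum_{n\in J_m}2^{-n}$ for
every $m$.

Next we define the translations. Given $\sigma\in\Sigma$ and $(T_n)\in\iT$, let
$u_0=e$ and
\[
u_{n+1}=\begin{cases}u_n&\textrm{if }\sigma(n)=0,\\
t_{n,T_n}u_n&\textrm{if }\sigma(n)=1.\end{cases}
\]
Then $u_n\in U_n$, and the compact sets $V_n^2u_n$ decrease. Choose a point
$x=x(\sigma,(T_n))$ in their intersection. In this way we get at most $\hs$
points $x$, and we claim that the sets $x^{-1}C$ cover $K$.

Let $y\in K$. If $U_ny$ meets $A_n$, put $\tau(n)=0$ and $L_n^*=\emptyset$.
Otherwise $U_ny\su K^*\sm A_n$, and we put
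\[
\tau(n)=1,\qquad L_n^*=\bigcup_{u\in U_n}L_n(uy).
\]
In both cases $|L_n^*|\le3|U_n|\le k_n$. Choose $(T_n)\in\iT$ with
$L_n^*\su T_n$ for all $n$, and $\sigma\in\Sigma$ agreeing with $\tau$
somewhere in each $J_m$. Let $u_n$ and $x$ correspond to this pair.

Fix $m$, and take $n\in J_m$ with $\sigma(n)=\tau(n)$. If the common value is
$0$, then $y\in U_n^{-1}A_n$, so $u_{n+1}y=u_ny\in D_n$. If it is $1$, then
$L_n(u_ny)\su T_n$, so $u_{n+1}y=t_{n,T_n}u_ny\in A_n\su D_n$. In either case
\[
xy\in V_{n+1}^2u_{n+1}y\su V_{n+1}^2D_n .
\]
As $m$ was arbitrary, $xy\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{t:upper} to a compact neighbourhood $K$. Every compact set
is covered by finitely many left translates of $K$, so at most
$\kc(G)\cdot\om$ many left translates of $K$ cover $G$. Hence
$\cov^*(G)\le\max\{\hs,\kc(G)\}$. Theorem \ref{t:lower} gives the reverse
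inequality, even for $\sigma$-compact nullsets.
\end{proof}

We close with two questions. Let $\cov(\iE)$ be the least number of closed
nullsets covering $\RR$, and let $\mathfrak{eq}=\min_{f\ge2}\cc(f,f-1)$. The
latter is the number of translates of a closed nowhere dense set needed to
cover $\RR$, see \cite{BJ,MS}. Both cardinals are at most $\hs$.

\begin{question}
Is it consistent that $\max\{\cov(\iE),\mathfrak{eq}\}<\hs$?
\end{question}

\begin{question}
Is the least number of translates of an arbitrary Haar nullset needed to cover
the group also the same for all uncountable locally compact Polish groups?
\end{question}

\begin{thebibliography}{GHR}

\bibitem[Ab]{Ab} M.~Ab\'ert, Less than continuum many translates of a compact
nullset may cover any infinite profinite group, \emph{J. Group Theory}
\textbf{11} (2008); arXiv:math/0703726.

\bibitem[BJ]{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the
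Structure of the Real Line}, A K Peters, 1995.

\bibitem[BS]{BS} T.~Bartoszy\'nski and S.~Shelah, Closed measure zero sets,
\emph{Ann. Pure Appl. Logic} \textbf{58} (1992), 93--110.

\bibitem[Br]{Br} A.~Z.~Broder, On the resemblance and containment of documents,
in: \emph{Compression and Complexity of Sequences 1997}, IEEE, 21--29.

\bibitem[Ci]{Ci} A.~Cie\'slak, Combinatorics of translations of meager and
closed measure zero sets, preprint (2026), arXiv:2609.28669.

\bibitem[DK]{DK} U.~B.~Darji and T.~Keleti, Covering $\RR$ with translates of a
compact set, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003), 2593--2596.

\bibitem[ES]{ES} M.~Elekes and J.~Stepr\=ans, Less than $2^\om$ many translates
of a compact nullset may cover the real line, \emph{Fund. Math.} \textbf{181}
(2004), 89--96.

\bibitem[ET]{ET} M.~Elekes and \'A.~T\'oth, Covering locally compact groups by
less than $2^\om$ many translates of a compact nullset, \emph{Fund. Math.}
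\textbf{193} (2007), 243--257. Numbering as in arXiv:1109.5308.

\bibitem[GS]{GS} M.~Goldstern and S.~Shelah, Many simple cardinal invariants,
\emph{Arch. Math. Logic} \textbf{32} (1993), 203--221.

\bibitem[GHR]{GHR} K.~Gyarmati, F.~Hennecart and I.~Z.~Ruzsa, Sums and
differences of finite sets, \emph{Funct. Approx. Comment. Math.} \textbf{37}
(2007), 175--186.

\bibitem[HRY]{HRY} F.~Hennecart, G.~Robert and A.~Yudin, On the number of sums
and differences, \emph{Ast\'erisque} \textbf{258} (1999), 173--178.

\bibitem[HR]{HR} E.~Hewitt and K.~A.~Ross, \emph{Abstract Harmonic Analysis I},
Springer, 1963.

\bibitem[HM]{HM} K.~H.~Hofmann and S.~A.~Morris, \emph{The Lie Theory of
Connected Pro-Lie Groups}, European Mathematical Society, 2007.

\bibitem[Ma]{Ma} A.~M\'ath\'e, Covering the real line with translates of a
zero-dimensional compact set, \emph{Fund. Math.} \textbf{213} (2011), 213--219.

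\bibitem[MS]{MS} A.~W.~Miller and J.~Stepr\=ans, The number of translates of a
closed nowhere dense set required to cover a Polish group, \emph{Ann. Pure
Appl. Logic} \textbf{140} (2006), 52--59.

\bibitem[MZ]{MZ} D.~Montgomery and L.~Zippin, \emph{Topological Transformation
Groups}, Interscience, 1955.

\bibitem[Ro]{Ro} C.~A.~Rogers, A note on coverings, \emph{Mathematika}
\textbf{4} (1957), 1--6.

\end{thebibliography}

\end{document}
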